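# A Short Proof of the Smoothed GPY Sieve

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of the theorem of Y. Motohashi and J. Pintz [9] that the GPY sieve can be confined to smooth moduli, at an exponentially small cost in its main terms and with a flexible bilinear remainder. The weight is written as an integral of a finite Euler product, and both assertions are read off from that integral. No quadratic form has to be diagonalised, and neither asymptotic formulas for sums of multiplicative functions nor Buchstab's identity are needed.

The proof occupies Sections 2–4. Apart from classical elementary estimates it quotes only the fundamental lemma of the sieve. It covers the whole range of parameters first announced in [9], part of which was given up in the Addendum to that paper.

**1.** Throughout, $N$ tends to infinity and $\log N\ll\log R\le\log N$. The integers $k,\ell$ and the real number $\omega$ are fixed, with
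$$
k\ge3,\qquad 1\le\ell\le k,\qquad 2\log k\le k\omega\le k. \tag{1.1}
$$
We put $w=R^\omega$, and call an integer smooth if none of its prime factors exceeds $w$.

Fix a set $\mathcal H$ of $k$ integers. Let $\Omega(p)$ be the set of classes $-h \bmod p$ with $h\in\mathcal H$, and suppose that $\mathcal H$ is admissible, that is, $|\Omega(p)|<p$ for every prime $p$. For square-free $m$, let $\chi_m(n)$ be $1$ if $m$ divides $\prod_{h\in\mathcal H}(n+h)$, and $0$ otherwise. Write
$$
\mathfrak S=\prod_p\Big(1-\frac{|\Omega(p)|}{p}\Big)\Big(1-\frac1p\Big)^{-k},\qquad
C_j=\frac1{(k+2\ell+j)!}\binom{2(\ell+j)}{\ell+j}\quad(j=0,1).
$$

Let $\varpi(n)$ be $\log n$ on the primes and $0$ elsewhere. For $h\in\mathcal H$ and square-free $m$, put
$$
E_h(m)=\sum_{\substack{r \bmod m\\ (r+h,m)=1}}\chi_m(r)\Bigg(\sum_{\substack{N<n\le2N\\ n\equiv r+h\ (\mathrm{mod}\ m)}}\varpi(n)-\frac N{\varphi(m)}\Bigg), \tag{1.2}
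$$
and put $E_h(m)=0$ for all other $m$. This is the inner sum in [9, (6.2)], with the shift by $h$ displayed as in [9, (5.2)]. For $A,B\ge1$, put
$$
\mathcal B_h(A,B)=\sup_{\alpha,\beta}\Big|\sum_{a\le A,\ b\le B}\alpha_a\beta_bE_h(ab)\Big|, \tag{1.3}
$$
where $\alpha,\beta$ are real sequences, bounded by $1$ in absolute value and supported on smooth numbers. Admitting complex sequences increases the supremum by a factor of at most $4$.

Goldston, Pintz and Yıldırım [4] showed that any level of distribution of the primes beyond $\frac12$ would give bounded gaps. Motohashi and Pintz weakened this hypothesis by means of their Lemmas 3 and 4, which are the main result of [9]. These provide a weight $\mathcal W(n)\ge0$ such that
$$
\sum_{N<n\le2N}\mathcal W(n)=\mathfrak SC_0N(\log R)^{k+2\ell}\big(1+O(e^{-k\omega/3})\big) \tag{1.4}
$$
for $R\le N^{1/2}(\log N)^{-C}$ with $C$ large, and
$$
\begin{aligned}
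\sum_{N<n\le2N}\varpi(n+h)\mathcal W(n)\ge{}&\mathfrak SC_1N(\log R)^{k+2\ell+1}\big(1+O(e^{-k\omega/3})\big)\\
&-(\log N)^{2(k+\ell)+1}\mathcal B_h(A,B)
\end{aligned} \tag{1.5}
$$
for every splitting $AB$ of a level slightly larger than $R^2w$. The implied constants are absolute. The range announced is $3\log k\le k\omega\le k/2$ with $k$ large. The Addendum corrects the proof of (1.5) under the narrower assumption $\ell\asymp\sqrt k$, $k\omega=8\ell$.

The argument of [9] groups the primes into intervals and diagonalises two quadratic forms over the semi-group that these generate. It evaluates the diagonal sums through an integral equation, and removes the large primes by Buchstab's identity. Zhang [15] also restricted the sieve to smooth moduli, and proved the required distribution estimate. The sieve step was then reworked in [2], [5], [11] and [12], and carried over in [13] to the multidimensional sieve of Maynard [7] and Tao.

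Closest to the present note are [2, Section 2] and [12], where the intervals are already dispensed with. Our weight is a minor variant of the one in [2]. Those accounts still pass through Selberg's change of variables, asymptotic formulas for multiplicative sums, and a separate estimate for the omitted terms. They are designed for use with estimates of Zhang's type, and do not aim at the bilinear form in (1.5).

We shall prove (1.4) and (1.5) throughout (1.1), in the somewhat sharper form stated in Section 5. Two observations shorten the work. First, on the lines through the saddle point of our integral, omitting the large primes multiplies the integrand by a factor uniformly close to $1$. Second, averaging over all orderings of the prime factors splits a modulus into two factors with no condition linking them. Section 6, which is not needed for the Theorem, applies the same proof to the very weight used in [9].

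*Convention.* From now on $N$ is sufficiently large. Implied constants and $o(1)$ terms may depend on $k,\ell,\omega,\mathcal H$ and the constant in $\log N\ll\log R$, but not on $A,B$. The number of prime factors of $m$ is denoted by $\nu(m)$.

**2.** We begin by constructing the weight. Put
$$
\tau=(\log\log R)^{1/10},\qquad R_0=R^{1/\tau^2},\qquad X=R^{1-1/\tau},\qquad L=\log X,
$$
$$
V=\prod_{p\le R_0}\Big(1-\frac1p\Big),\qquad \Pi=\prod_{R_0<p\le w}p .
$$
Thus $L\sim\log R$ and $R_0^\tau X^2\le R^2$, and $|\Omega(p)|=k$ for $p\mid\Pi$. For $j=0,1$, let $g_j$ be the multiplicative function on square-free numbers with
$$
g_j(p)=\frac{|\Omega(p)|-j}{p-j},\qquad\text{so that}\qquad 1-g_j(p)=\Big(1-\frac{|\Omega(p)|}p\Big)\Big(1-\frac1p\Big)^{-j}.
$$

As in [9], the primes up to $R_0$ are left to the fundamental lemma [1, Lemma 6.8], which we use in the following form. There are real numbers $\varrho(d)$, with $|\varrho(d)|\le1$ and supported on the square-free $d\le R_0^\tau$ composed of primes $\le R_0$, such that $\sum_{d\mid m}\varrho(d)\ge0$ for all $m$, and
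$$
\sum_d\varrho(d)g(d)=\big(1+O(e^{-\tau})\big)\prod_{p\le R_0}(1-g(p))
$$
for every multiplicative $g$ with $0\le g(p)<1$ and $\prod_{u\le p<v}(1-g(p))^{-1}\ll(\log v/\log u)^k$ for $2\le u<v$. Both $g_j$ satisfy these conditions. Hence
$$
\gamma(n)=\sum_d\varrho(d)\chi_d(n)\ge0,\qquad \sum_d\varrho(d)g_j(d)=(1+o(1))\,\mathfrak SV^{k-j}. \tag{2.1}
$$

For $p\mid\Pi$ let $\psi_p=k/p-\chi_p$, a function of mean zero. We define
$$
\Lambda(n)=\frac{V^{-k}}{\ell!}\sum_{r\mid\Pi,\ r\le X}\Big(\log\frac Xr\Big)^{\ell}\prod_{p\mid r}\psi_p(n),\qquad \mathcal W(n)=\gamma(n)\Lambda(n)^2. \tag{2.2}
$$

Fix any $\sigma>0$, and let $d\xi(z)=e^zz^{-\ell-1}dz/(2\pi i)$ on the line $\operatorname{Re}z=\sigma$. This measure has finite total variation, since $\ell\ge1$. By Perron's formula, $L^\ell\int r^{-z/L}d\xi(z)$ equals $(\log (X/r))^\ell/\ell!$ for $r\le X$, and $0$ for $r>X$. Therefore
$$
\Lambda^2=V^{-2k}L^{2\ell}\iint\prod_{p\mid\Pi}(1+x_p\psi_p)(1+y_p\psi_p)\,d\xi(z_1)\,d\xi(z_2), \tag{2.3}
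$$
where $x_p=p^{-z_1/L}$ and $y_p=p^{-z_2/L}$ have modulus at most $1$. The rest of the proof is based on this formula.

Since $\chi_p^2=\chi_p$, the factor at $p$ can be written as $u_p(1+f(p)\chi_p)$, where
$$
u_p=\Big(1+\frac{kx_p}p\Big)\Big(1+\frac{ky_p}p\Big),\qquad f(p)=x_py_p-x_p-y_p+O(1/p).
$$
Extend $f$ multiplicatively, and put $G=V^{-2k}L^{2\ell}\prod_{p\mid\Pi}u_p$. Both depend on $z_1,z_2$. Then
$$
\Lambda^2=\sum_{q\mid\Pi}c(q)\chi_q,\qquad c(q)=\iint G\,f(q)\,d\xi(z_1)\,d\xi(z_2). \tag{2.4}
$$
By the Chinese remainder theorem, the functions $\chi_q$ with $q\mid\Pi$ are linearly independent. So $c(q)$ does not depend on $\sigma$, and (2.2) shows that $c(q)=0$ for $q>X^2$.

We have $|f(p)|\le4$, and a divisor $q\le X^2$ of $\Pi$ has $\nu(q)\le2\tau^2$. For such $q$, uniformly in $z_1,z_2$,
$$
|G|\le L^{2\ell}\prod_{p\le w}\Big(1-\frac1p\Big)^{-2k}\ll L^{2(k+\ell)},\qquad |f(q)|\le L^{o(1)},\qquad |c(q)|\le L^{2(k+\ell)+o(1)}. \tag{2.5}
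$$

Now $\mathcal W=\sum_{d,q}\varrho(d)c(q)\chi_{dq}$, where the moduli $dq$ are distinct, smooth, square-free and at most $R^2$. Put
$$
M_j=\sum_{d,q}\varrho(d)c(q)g_j(dq),\qquad \mathcal E_h=\sum_{d,q}\varrho(d)c(q)E_h(dq). \tag{2.6}
$$
We have $\sum_{N<n\le2N}\chi_m(n)=Ng_0(m)+O(k^{\nu(m)})$ and $\sum_{m\le R^2}k^{\nu(m)}\ll R^2L^{k-1}$. Hence
$$
\sum_{N<n\le2N}\mathcal W(n)=NM_0+O\big(R^2L^{3k+2\ell-1+o(1)}\big). \tag{2.7}
$$

A prime exceeding $N$ is coprime to each of our moduli $m$, and exactly $\varphi(m)g_1(m)$ classes contribute to (1.2). So the sum of $\varpi(n+h)\chi_m(n)$ over $N<n+h\le2N$ is $Ng_1(m)+E_h(m)$. This gives
$$
\sum_{N<n\le2N}\varpi(n+h)\mathcal W(n)=NM_1+\mathcal E_h+O(N^{1/2}), \tag{2.8}
$$
because shifting the range by $h$ affects $O(1)$ terms, each $O(N^{1/2})$ by (2.5) and the divisor bound.

**3.** We evaluate $M_0$ and $M_1$ together. Regard the $\chi_p$, $p\mid\Pi$, as independent random variables with values $0,1$ and means $g_j(p)$, and denote expectation by $\langle\,\cdot\,\rangle$. By (2.1) and (2.4),
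$$
M_j=(1+o(1))\,\mathfrak SV^{k-j}\langle\Lambda^2\rangle. \tag{3.1}
$$
We have $\langle\psi_p\rangle=j/p+O(p^{-2})$ and $\langle\psi_p^2\rangle=(k-j)/p+O(p^{-2})$. Hence, uniformly in $z_1,z_2$, the expectation of the product in (2.3) is
$$
\begin{aligned}
&\prod_{p\mid\Pi}\Big(1+\frac{j(x_p+y_p)+(k-j)x_py_p}{p}+O(p^{-2})\Big)\\
&\qquad=(1+o(1))\exp\big(jT(z_1)+jT(z_2)+(k-j)T(z_1+z_2)\big),
\end{aligned} \tag{3.2}
$$
where $T(z)=\sum_{p\mid\Pi}p^{-1-z/L}$.

Fix $z$ with $\operatorname{Re}z>0$, and cut the Euler product for $\zeta(1+z/L)\sim L/z$ at $R_0$ and at $w$. The primes $p\le R_0$ contribute $(1+o(1))V^{-1}$, because
$$
\sum_{p\le R_0}\frac{|1-p^{-z/L}|}p\le\frac{|z|}L\sum_{p\le R_0}\frac{\log p}p=o(1).
$$
The primes dividing $\Pi$ contribute $e^{T(z)+o(1)}$. By Mertens' theorem and partial summation, the primes $p>w$ contribute $e^{U(z)+o(1)}$, where
$$
U(z)=\int_\omega^\infty e^{-zu}\,\frac{du}u .
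$$
Thus
$$
\frac{e^{T(z)}}{VL}\longrightarrow\frac{e^{-U(z)}}z. \tag{3.3}
$$

Since $|e^{T(z)}|\le e^{T(\operatorname{Re}z)}$, the left side of (3.3) is bounded on each fixed vertical line, uniformly in $N$. We may therefore pass to the limit under the integral sign in (2.3), by dominated convergence. Write
$$
\kappa=k-j,\qquad \lambda=\ell+j,\qquad S=\kappa+2\lambda=k+2\ell+j .
$$
In (3.1) the powers of $V$ cancel, and we obtain
$$
M_j=\mathfrak SL^S(I_j+o(1)),\qquad
I_j=\frac1{(2\pi i)^2}\iint\frac{e^{z_1+z_2}\,e^{-Z}}{(z_1z_2)^{\lambda+1}(z_1+z_2)^{\kappa}}\,dz_1\,dz_2, \tag{3.4}
$$
with $Z=jU(z_1)+jU(z_2)+\kappa U(z_1+z_2)$.

The whole effect of the smoothing is the factor $e^{-Z}$. We now choose $\sigma=S/2$, which is essentially the saddle point of the remaining factors. Clearly $|U(z)|\le e^{-\omega\operatorname{Re}z}/(\omega\operatorname{Re}z)$. Also $S\ge k$, and $k\le e^{k\omega/2}$ by (1.1). So everywhere on the lines of integration
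$$
|Z|\le\frac{4e^{-k\omega/2}+ke^{-k\omega}}{k\omega}\le\frac{5e^{-k\omega/2}}{k\omega}<1,
\qquad |e^{-Z}-1|\le\frac{10e^{-k\omega/2}}{k\omega}. \tag{3.5}
$$

It remains to compute the integral without $e^{-Z}$, and to check that it involves little cancellation. Take $z_1$ and $z=z_1+z_2$ as variables, so that $\operatorname{Re}z=S$. The residue at $z_1=0$ gives
$$
\frac1{2\pi i}\int\frac{dz_1}{(z_1(z-z_1))^{\lambda+1}}=\binom{2\lambda}{\lambda}z^{-2\lambda-1}. \tag{3.6}
$$
Since $\frac1{2\pi i}\int e^zz^{-S-1}dz=1/S!$, the integral without $e^{-Z}$ equals $C_j$.

At $z=S$ the integrand in (3.6) is $|z_1|^{-2\lambda-2}$. By Cauchy's inequality, the integral in (3.6) taken with absolute values is therefore at most $\binom{2\lambda}\lambda S^{-2\lambda-1}$ for every $z$ on the line. Next, $|S+it|^\kappa\ge S^\kappa(1+\kappa t^2/(2S^2))$ because $\kappa\ge2$, and so
$$
\frac1{2\pi}\int_{-\infty}^\infty|S+it|^{-\kappa}dt\le \frac{S^{1-\kappa}}{\sqrt{2\kappa}} .
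$$
Using $S!\le e\sqrt S\,(S/e)^S$ and $S\le5\kappa$, we find that
$$
\frac1{(2\pi)^2}\iint\frac{e^S\,|dz_1\,dz_2|}{|z_1z_2|^{\lambda+1}|z_1+z_2|^\kappa}
\le\binom{2\lambda}\lambda\frac{(e/S)^S}{\sqrt{2\kappa}}\le e\sqrt{\frac S{2\kappa}}\;C_j\le5C_j. \tag{3.7}
$$
By (3.5) and (3.7), $|I_j-C_j|\le50C_je^{-k\omega/2}/(k\omega)$. As $k\omega\ge2\log3$, we have proved:

**Lemma 1.** *For $j=0,1$ there is a constant $\varepsilon_j$ with $|\varepsilon_j|\le23e^{-k\omega/2}$ such that*
$$
M_j=\mathfrak SC_j(\log R)^{k+2\ell+j}\,(1+\varepsilon_j+o(1)).
$$

**4.** We turn to the remainder. Let $Y\ge1$, and let $q>Y$ be square-free. Arrange the prime factors of $q$ in any order, and let $a$ be the first partial product that exceeds $Y$. A given factorisation $q=ab$ with $a>Y$ arises from exactly $\eta(a)\,(\nu(a)-1)!\,\nu(b)!$ of the $\nu(q)!$ orders, where
$$
\eta(a)=\#\{p\mid a:\ a/p\le Y\}
$$
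counts the choices for the last prime of $a$. Dividing by $\nu(q)!$ and using Euler's beta integral, we get
$$
1=\int_0^1\sum_{ab=q,\ a>Y}\eta(a)\,t^{\nu(a)-1}(1-t)^{\nu(b)}\,dt. \tag{4.1}
$$

Let $AB\ge R^2w$. Since (1.3) is symmetric, we may assume that $A\ge B$. Then $Y=A/(wR_0^\tau)$ is at least $1$. The terms of $\mathcal E_h$ with $q\le Y$ have $dq\le A$. They make up a form of the type (1.3) with $\beta$ supported at $b=1$. By (2.5) they contribute at most $L^{2(k+\ell)+o(1)}\mathcal B_h(A,B)$ in absolute value.

Into the terms with $Y<q\le X^2$ we insert (4.1). Since $q$ is smooth, only those $a,b$ contribute for which
$$
a\mid\Pi,\quad Y<a\le\min(Yw,X^2);\qquad\quad b\mid\Pi,\quad b\le X^2/Y. \tag{4.2}
$$
We may let $a$ and $b$ run over these two ranges independently. Indeed, $E_h(dab)=0$ if $(a,b)>1$, and otherwise $c(ab)=0$ if $ab>X^2$. So the terms in question add up to
$$
\int_0^1\sum_{d,a,b}\varrho(d)\,\eta(a)\,t^{\nu(a)-1}(1-t)^{\nu(b)}\,c(ab)\,E_h(dab)\,dt. \tag{4.3}
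$$

Formula (2.4) holds for every divisor of $\Pi$, and $f(ab)=f(a)f(b)$ for coprime $a,b$. Hence (4.3) equals
$$
\int_0^1\!\!\iint G\sum_{d,a,b}\alpha_{da}\,\beta_b\,E_h(da\cdot b)\,d\xi(z_1)\,d\xi(z_2)\,dt,
$$
where
$$
\alpha_{da}=\varrho(d)\eta(a)t^{\nu(a)-1}f(a),\qquad \beta_b=(1-t)^{\nu(b)}f(b).
$$
The product $da$ determines $d$ and $a$. By (4.2) we have $da\le R_0^\tau Yw=A$ and $b\le R_0^\tau X^2w/A\le B$. Both sequences are supported on smooth numbers, and both are bounded by $L^{o(1)}$, by (2.5) and $\eta(a)\le2\tau^2$. With the bound for $G$ in (2.5), we have proved:

**Lemma 2.** *For all $A,B\ge1$ with $AB\ge R^2w$,*
$$
|\mathcal E_h|\le(\log N)^{2(k+\ell)+o(1)}\,\mathcal B_h(A,B).
$$

**5.** Formulas (2.5)–(2.8) and the two lemmas now give the following result, which contains (1.4) and (1.5).

**Theorem.** *Assume (1.1), and let $\mathcal W\ge0$ be given by (2.2). If $R^2\le N(\log N)^{-2k}$, then*
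$$
\sum_{N<n\le2N}\mathcal W(n)=\mathfrak SC_0N(\log R)^{k+2\ell}(1+\delta_0). \tag{5.1}
$$
*Without this restriction on $R$, we have for every $h\in\mathcal H$*
$$
\sum_{N<n\le2N}\varpi(n+h)\mathcal W(n)=\mathfrak SC_1N(\log R)^{k+2\ell+1}(1+\delta_1)+\mathcal E_h. \tag{5.2}
$$
*Here $|\delta_0|,|\delta_1|\le25e^{-k\omega/2}$ for large $N$. Moreover, for all $A,B\ge1$ with $AB\ge R^2w$,*
$$
|\mathcal E_h|\le(\log N)^{2(k+\ell)+o(1)}\min\Bigg(\mathcal B_h(A,B),\ \sum_{\substack{m\le R^2\\ m\ \mathrm{smooth}}}|E_h(m)|\Bigg). \tag{5.3}
$$

The application to prime gaps goes as in [4] and [9]. Fix $\frac12<\theta<1$ and $0<\omega\le1$, and take $R=N^{\theta/2}$ and $\ell=[\sqrt k]$, with $k$ large. Suppose that the minimum in (5.3) is $O(N(\log N)^{-k})$ for each $h$. Then $\mathcal E_h$ is negligible in (5.2), and
$$
\frac{\sum_{N<n\le 2N}\mathcal W(n)\sum_{h\in\mathcal H}\varpi(n+h)}{(\log3N)\sum_{N<n\le 2N}\mathcal W(n)}
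=\theta\cdot\frac k{k+2\ell+1}\cdot\frac{2\ell+1}{\ell+1}\cdot\frac{1+\delta_1}{1+\delta_0}+o(1).
$$
The product on the right tends to $2\theta>1$ as $k\to\infty$. When the left side exceeds $1$, there is an $n\in(N,2N]$ for which at least two of the numbers $n+h$ are prime. We conclude:

**Corollary.** *Let $\frac12<\theta<1$, $0<\omega\le1$ and $R=N^{\theta/2}$, and let $\mathcal H$ be admissible with $k\ge k_0(\theta,\omega)$. Suppose that for each $h\in\mathcal H$ and all large $N$ the minimum in (5.3) is $O(N(\log N)^{-k})$ for some $A,B\ge1$ with $AB\ge R^{2+\omega}$. Then $n+\mathcal H$ contains at least two primes for infinitely many $n$. In particular, bounded gaps between primes occur infinitely often.*

**6.** The weight (2.2) is simpler than that of [9], but the proof applies to the latter as well. In this section $X=R$ and $L=\log R$, while $\tau$, $R_0$ and $\gamma$ are as before.

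Let $R_1=R^{1/\tau^9}$. Let $P$ run over the intervals $(R_0R_1^{i-1},R_0R_1^i]$, $i\ge1$, whose right end point $|P|$ is at most $w$. There are at most $\tau^9$ of them. Put
$$
s_P=\sum_{p\in P}\frac1p,\qquad \Delta(P)=ks_P,\qquad \Phi(P)=\frac1{\Delta(P)^2}\sum_{p\in P}\frac kp\Big(1-\frac kp\Big).
$$
Then $\Delta(P)\Phi(P)=1+O(1/R_0)$, and Mertens' theorem gives $s_P\ll\tau^{-7}$ and $\sum_Ps_P\ll\log\tau$. Extend $|P|$, $\Delta$ and $\Phi$ multiplicatively to sets of intervals. The weight of [9, (4.3), (4.6)] is $\gamma\tilde\Lambda^2$, where
$$
\tilde\Lambda=\frac{J}{\ell!}\sum_{D,K}\frac{\big(\log (R/|D\cup K|)\big)^\ell}{\Delta(D)\Phi(D\cup K)}\prod_{P\in D}\Big(-\sum_{p\in P}\chi_p\Big). \tag{6.1}
$$
Here $D,K$ are disjoint sets of intervals with $|D\cup K|\le R$, and $J=\mathfrak S\prod_{p\le R_0}(1-g_0(p))^{-1}\sim V^{-k}$.

The coefficient of each $\chi_r$ in (6.1) is $\ll V^{-k}L^\ell\prod_P(1+1/\Phi(P))\ll L^{k+\ell}$, and it vanishes for $r>R$. So $\tilde\Lambda^2=\sum_{q\le R^2}\tilde c(q)\chi_q$, with $q\mid\Pi$ and
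$$
\tilde c(q)\ll3^{\nu(q)}L^{2(k+\ell)}\le L^{2(k+\ell)+o(1)} .
$$
Consequently (2.7) and (2.8) hold, with $\tilde c$ for $c$ and $R_0^\tau R^2$ for $R^2$.

For the main terms, collect the terms of (6.1) with the same $D\cup K$. Apart from the factor $JV^k\sim1$, the result is $\Lambda$ of (2.2) with intervals in place of primes, $|P|$ in place of $p$, and
$$
\psi_P=\frac1{\Delta(P)\Phi(P)}\sum_{p\in P}\psi_p
$$
in place of $\psi_p$. The $\psi_P$ are independent, and
$$
\langle\psi_P\rangle=js_P+O(s_P\tau^{-7}),\qquad \langle\psi_P^2\rangle=(k-j)s_P+O(s_P\tau^{-7}).
$$
So the right side of (3.2) remains valid with $\tilde T(z)=\sum_Ps_P|P|^{-z/L}$ in place of $T(z)$. The sum $\tilde T$ also has positive coefficients, and for fixed $z$
$$
\tilde T(z)-T(z)\ll|z|\tau^{-9}\log\tau+\tau^{-7}=o(1),
$$
the last term accounting for the primes between the last interval and $w$. Thus (3.3) and the domination hold for $\tilde T$, and Lemma 1 follows as before.

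For the remainder, call the list of the numbers of prime factors of $q$ in the various intervals the type of $q$. By (6.1), $\tilde c(q)$ depends only on the type. It vanishes unless all prime factors of $q$ lie in the intervals, with at most two in each. Sort $a$ and $b$ in (4.3) by type. There are at most $9^{\tau^9}=L^{o(1)}$ relevant pairs of types, and for each of them $\tilde c(ab)$ is constant on coprime $a,b$. Each piece is therefore already a bilinear form, and Lemma 2 follows whenever $AB\ge R_0^\tau R^2w$. We have proved:

**Lemma 3.** *The Theorem holds for the weight $\gamma\tilde\Lambda^2$ of [9], with $R^2$ replaced throughout by $R_0^\tau R^2$.*

*Remark.* The level $AB=R_0^{2\tau}R^{2+\omega}$ of [9, Lemma 4] is admissible here, so that lemma holds in the range originally announced. For this weight we obtain (5.1) when $R_0^\tau R^2\le N(\log N)^{-2k}$. The proof in [9] needs a condition of the same kind, because of the error term in its formula (4.11), although its Lemma 3 is stated without the factor $R_0^\tau$. For the weight (2.2), the choice of $X$ removes that factor.

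*Concluding Remark.* Most of the devices used above have earlier sources. The restriction to smooth moduli, the preliminary sieve with the parameters $R_0,\tau$, and the idea of splitting a modulus at a partial product are taken from [9]. The products $\prod_{p\mid r}\psi_p$ are, up to normalisation, Selberg's pseudo-characters for the set $\Omega$; see [8]. Double Perron integrals are the tool of [3] and [4]. Passing to the limit in an Euler product near $s=1$, instead of moving contours, is the method of Green and Tao [6, Appendix D] and of [13]. The saddle point method was applied to sieves of large dimension by Selberg [14].

Identity (4.1) is Owen's integral formula [10] for the Shapley value of a weighted voting game, here with weights $\log p$ and quota $\log Y$. It plays a part similar to that of Ramaré's identity. What we have not found in the literature is the use of (3.5) and (3.7) to bound the cost of smoothing the GPY sieve, and the use of (4.1) to obtain its bilinear remainder.
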